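\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathrm g}
\newcommand{\hS}{\widehat S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{\sc Theorem}
\newtheorem*{maincor}{\sc Corollary}
\numberwithin{equation}{section}

\title[Circle quotients and Ricci flow]{Circle quotients, Ricci flow, and nonnegative sectional curvature in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bettiol and Krishnan that Ricci flow can instantly destroy nonnegative sectional curvature on $S^4$, $\C P^2$, $S^2\times S^2$, and $\C P^2\#\overline{\C P^2}$. All four cases reduce to one computation in a circle quotient of a flat manifold.
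\end{abstract}

\maketitle

\section{Introduction}

Most geometric applications of Hamilton's \emph{Ricci flow}
\begin{equation}\label{eq:RF}
\frac{\partial \g}{\partial t}=-2\Ric_\g
\end{equation}
start from a curvature condition that the flow preserves. On closed manifolds, nonnegative sectional curvature ($\sec\geq0$) is such a condition in dimension $3$, and nonnegativity of the curvature operator is one in every dimension~\cite{H1,H2}.

In higher dimensions, $\sec\geq0$ can be lost. Ni~\cite{Ni} showed this for complete noncompact manifolds of dimension $\geq4$, and B\"ohm and Wilking~\cite{BW} for closed homogeneous spaces of dimensions $6$ and $12$. The first closed $4$-dimensional examples are due to Bettiol and Krishnan~\cite{BK1}. Our purpose is to give a simpler proof of their result.

\begin{mainthm}
Each of $S^4$, $\C P^2$, $S^2\times S^2$, and $\C P^2\#\overline{\C P^2}$ carries a smooth metric with $\sec\geq0$ whose Ricci flow has a negatively curved plane at every sufficiently small time $t>0$.
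\end{mainthm}

As in \cite{BK1}, the higher dimensions follow by multiplying with spheres.

\begin{maincor}
For every $n\geq4$, some closed $n$-manifold has a metric with $\sec\geq0$ that immediately loses this property under Ricci flow.
\end{maincor}

The proof in \cite{BK1} starts from the cohomogeneity one metrics of Grove and Ziller~\cite{GZ}. It finds additional isometries, case by case, which keep the evolving metric diagonal. It then rewrites \eqref{eq:RF} as a system of four PDEs, and uses the smoothness conditions at a singular orbit to show that the curvature of a flat plane has negative time derivative.

We keep the idea of differentiating the curvature of a flat plane, but choose other initial metrics, for which none of those steps is needed. Each of the four manifolds is the quotient of a sphere, or of a product of spheres, by a free circle action. We make the spheres flat near one orbit, while keeping them convex. The four quotients then have $\sec\geq0$ and share a common open piece, the quotient of a flat manifold. Its Ricci tensor is read off from O'Neill's formula, and we find a plane $\sigma$ with
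\begin{equation}\label{eq:main}
\sec_{\g(t)}(\sigma)=-6t+O(t^2).
\end{equation}
The only fact about Ricci flow that we use is short-time existence. The quotient construction goes back to Cheeger~\cite{Ch}, and Ni's noncompact examples are also quotients with a flat factor upstairs. The first variation of curvature along a totally geodesic surface is classical, see Strake~\cite[Lemma~4.1]{St}; we include its short proof.

The same computation has two by-products, which are not needed for the Theorem. It covers $\C P^2\#\C P^2$, which is not treated in \cite{BK1}. It also shows that $\sec>0$ is not preserved on $\C P^2$, nor on $S^n$ for any $n\geq4$. For $S^4$ and $\C P^2$ this was proved in \cite{BK2}; according to \cite{DGZ}, examples losing $\sec>0$ were known only in dimensions $4$, $6$, $7$, $12$, $13$, and $24$.

Section~\ref{sec:quot} recalls O'Neill's formula and applies it to the local model. The four closed examples are built in Section~\ref{sec:ex}. Section~\ref{sec:flow} contains the proof of the Theorem, followed by the by-products.

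\section{Circle quotients}\label{sec:quot}

\subsection{O'Neill's formula}
In a Riemannian submersion $N\to M$, we identify tangent vectors of $M$ with their horizontal lifts. By O'Neill~\cite{ON}, horizontal geodesics project to geodesics, and horizontal vector fields $X,Y$ satisfy
\[
R^M(X,Y,Y,X)=R^N(X,Y,Y,X)+\tfrac34\big|[X,Y]^{\rm vert}\big|^2.
\]
In particular, $\sec\geq0$ passes from $N$ to $M$. Suppose that $M=N/S^1$ is the quotient by a free isometric circle action, with action field $V$. Since $V$ is a Killing field, $\langle[X,Y],V\rangle=-2\langle\nabla_XV,Y\rangle$, and the formula becomes
\begin{equation}\label{eq:oneill}
R^M(X,Y,Y,X)=R^N(X,Y,Y,X)+\frac{3\,\langle\nabla_XV,Y\rangle^2}{|V|^2}.
\end{equation}

\subsection{The local model}
Let $S^1\subset\C$ be the unit circle and $B\subset\C^2$ the open unit ball. The circle acts freely and isometrically on the flat manifold $S^1\times B$ by
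\[
\lambda\cdot(w,z)=(\lambda w,\lambda z).
\]
Every orbit meets $\{1\}\times B$ exactly once, so the quotient is $B$ with a certain metric $\g_*$. (It is a Cheeger deformation of the Euclidean metric.) Write tangent vectors of $S^1\times B$ as $(a,v)\in\R\oplus\C^2$, and $\langle\cdot,\cdot\rangle$ for the real inner product. Then
\[
V=(1,iz),\qquad \nabla_{(a,v)}V=(0,iv).
\]

\begin{proposition}\label{prop:model}
The real disk $\Sigma=B\cap\R^2$ is totally geodesic in $(B,\g_*)$, with induced metric $\dd x_1^2+\dd x_2^2$. At $x\in\Sigma$, the Ricci tensor of $\g_*$ satisfies
\begin{equation}\label{eq:ric}
\Ric_{jk}:=\Ric(\partial_j,\partial_k)=\frac{3\,\delta_{jk}}{1+|x|^2}-\frac{3\,x_jx_k}{(1+|x|^2)^2},\qquad j,k\in\{1,2\}.
\end{equation}
\end{proposition}

\begin{proof}
If $x\in\Sigma$ and $v\in\R^2$, then $\langle v,ix\rangle=0$, so $X=(0,v)$ is horizontal at $(1,x)$. Hence the induced metric on $\Sigma$ is Euclidean. Moreover, line segments in $\Sigma$ are projections of horizontal geodesics, so $\Sigma$ is totally geodesic.

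Now let $Y$ run through an orthonormal basis of $V^\perp$ in \eqref{eq:oneill}, and sum. As $R^N=0$,
\[
\Ric(v,v)=\frac{3}{|V|^2}\left(|\nabla_XV|^2-\frac{\langle\nabla_XV,V\rangle^2}{|V|^2}\right)
=\frac{3}{1+|x|^2}\left(|v|^2-\frac{\langle v,x\rangle^2}{1+|x|^2}\right).\qedhere
\]
\end{proof}

\section{The four examples}\label{sec:ex}

\subsection{Spheres with a flat piece}\label{subsec:spheres}
Fix a smooth convex function $f\colon[0,\infty)\to[0,\infty)$ whose zero set is $[0,1]$; it is nondecreasing and unbounded. Given Euclidean spaces $W$ and $Z$, the function
\[
F(w,z)=|w|^2+f(|z|)
\]
on $W\times Z$ is smooth, convex, and proper. On the level set $\hS=\{F=1\}$, convexity gives $\dd F_p(p)\geq F(p)-F(0)=1$. Thus $\hS$ is a smooth closed convex hypersurface, and has $\sec\geq0$ by the Gauss equation. Radial projection is an $\mathsf O(W)\times\mathsf O(Z)$-equivariant diffeomorphism from $\hS$ to the unit sphere. The part of $\hS$ where $|z|<1$ is the Riemannian product
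\[
\{|w|=1\}\times\{|z|<1\}.
\]

Taking $W\in\{\R,\C\}$ and $Z\in\{\C,\C^2\}$, we obtain
\[
\hS^2\subset\R\times\C,\qquad \hS^3\subset\C\times\C,\qquad \hS^4\subset\R\times\C^2,\qquad \hS^5\subset\C\times\C^2.
\]
Let $\lambda\in S^1$ act on these spheres, and on $S^1$ itself, by multiplying every complex coordinate by $\lambda$. If $D\subset\C$ is the open unit disk, the four spheres contain the flat invariant open sets $D$, $S^1\times D$, $B$, and $S^1\times B$, respectively. (When $W=\R$, take the component $w=1$.)

\subsection{The quotients}

\begin{proposition}\label{prop:examples}
Each of $S^4$, $\C P^2$, $S^2\times S^2$, and $\C P^2\#\overline{\C P^2}$ has a metric with $\sec\geq0$ in which some open subset is isometric to $(B,\g_*)$.
\end{proposition}

\begin{proof}
Consider the following Riemannian products $N$, with the diagonal circle action.
\[
\renewcommand{\arraystretch}{1.35}
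\begin{array}{lll}
\hline
N & \text{flat open subset}\quad & N/S^1\\
\hline
S^1\times\hS^4 & S^1\times B & S^4\\
\hS^5 & S^1\times B & \C P^2\\
S^1\times\hS^2\times\hS^2\quad & S^1\times D\times D & S^2\times S^2\\
\hS^3\times\hS^2 & S^1\times D\times D & \C P^2\#\overline{\C P^2}\\
\hline
\end{array}
\]
The action is isometric, and it is free because it is free on the first factor. So $N/S^1$ has $\sec\geq0$. Since $B\subset D\times D$, each $N$ contains $S^1\times B$ isometrically and equivariantly as an open subset. So $N/S^1$ contains $(B,\g_*)$.

It remains to justify the last column. In the first and third rows, the map $[w,y]\mapsto w^{-1}\cdot y$ identifies $(S^1\times Y)/S^1$ with $Y$. The second row is the Hopf fibration. In the last row, $N/S^1$ is the $S^2$-bundle over $S^2$ associated with the Hopf bundle. Its clutching map is one full rotation of the fiber, which generates $\pi_1(\mathsf{SO}(3))$. It is therefore the nontrivial $S^2$-bundle over $S^2$, that is, $\C P^2\#\overline{\C P^2}$.
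\end{proof}

\section{Evolution under Ricci flow}\label{sec:flow}

\subsection{First variation along a flat surface}
Every smooth metric $\g$ on a closed manifold $M$ is the initial value of a solution $\g(t)$ to \eqref{eq:RF}, smooth on $M\times[0,T)$ for some $T>0$, see \cite{H1}.

\begin{lemma}\label{lem:var}
Let $\Sigma$ be a totally geodesic surface in $(M,\g)$, with coordinates in which its induced metric is $\dd x_1^2+\dd x_2^2$. If $\sigma=T_p\Sigma$, then
\[
\sec_{\g(t)}(\sigma)=t\,\big(\partial_2^2\Ric_{11}+\partial_1^2\Ric_{22}-2\,\partial_1\partial_2\Ric_{12}\big)(p)+O(t^2),
\]
where $\Ric_{jk}=\Ric_\g(\partial_j,\partial_k)$.
\end{lemma}

\begin{proof}
The metric induced on $\Sigma$ by $\g(t)$ is $\g_{jk}=\delta_{jk}-2t\Ric_{jk}+O(t^2)$, and this expansion may be differentiated in $x$. Its Gauss curvature $K(t)$ is given by the usual coordinate formula
\[
K(t)\det(\g_{jk})=\partial_1\partial_2\,\g_{12}-\tfrac12\,\partial_2^2\,\g_{11}-\tfrac12\,\partial_1^2\,\g_{22}+Q,
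\]
where $Q$ is quadratic in the first derivatives of the $\g_{jk}$, hence $O(t^2)$. So $K(t)$ has the stated expansion at $p$. By the Gauss equation, $\sec_{\g(t)}(\sigma)-K(t)$ is quadratic in the second fundamental form of $\Sigma$. That form vanishes at $t=0$, so the difference is also $O(t^2)$.
\end{proof}

\subsection{Loss of nonnegative curvature}

\begin{proof}[Proof of the Theorem]
Take a metric from Proposition~\ref{prop:examples}, and let $\sigma=T_0\Sigma$, where $\Sigma\subset B$ is the disk of Proposition~\ref{prop:model}. By \eqref{eq:ric}, up to terms of order $|x|^4$,
\[
\Ric_{11}=3-6x_1^2-3x_2^2,\qquad \Ric_{22}=3-3x_1^2-6x_2^2,\qquad \Ric_{12}=-3x_1x_2.
\]
Lemma~\ref{lem:var} gives $\sec_{\g(t)}(\sigma)=(-6-6+6)\,t+O(t^2)$. This is \eqref{eq:main}, and it is negative for all small $t>0$.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $n>4$, take the product of one of these examples with a round $S^{n-4}$. The surface $\Sigma\times\{\mathrm{pt}\}$ is flat and totally geodesic, with the same functions $\Ric_{jk}$, so \eqref{eq:main} still holds.
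\end{proof}

\subsection{Two by-products}

\begin{proposition}
The conclusion of the Theorem also holds for $\C P^2\#\C P^2$.
\end{proposition}

\begin{proof}
By Totaro~\cite{To}, see also \cite[Sec.~3]{DV}, the action
\[
(\lambda,\mu)\cdot(w_1,z_1,w_2,z_2)=(\lambda w_1,\,\lambda\mu z_1,\,\mu w_2,\,\lambda^2\mu z_2)
\]
of $S^1\times S^1$ on $S^3\times S^3\subset\C^2\times\C^2$ is free, with quotient diffeomorphic to $\C P^2\#\C P^2$. For $\varepsilon>0$, realize the first factor as the convex hypersurface $\{\varepsilon^2|w_1|^2+f(|z_1|)=1\}$, and the second as $\hS^3$. The quotient metric $\g_\varepsilon$ has $\sec\geq0$.

The flat invariant open set where $z=(z_1,z_2)\in B$ has quotient $B$. Writing $w_1=\varepsilon^{-1}e^{i\alpha}$ and $w_2=e^{i\beta}$, the projection to $B$ is $\big(e^{-i(\alpha+\beta)}z_1,\,e^{-i(2\alpha+\beta)}z_2\big)$. Pulling back a covector $\xi$ at $z\in B$, we find
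\[
|\xi|^2_{\g_\varepsilon}=|\xi|^2+\xi(iz)^2+\varepsilon^2\,\xi(iz_1,2iz_2)^2.
\]
In the same way, $|\xi|^2_{\g_*}=|\xi|^2+\xi(iz)^2$. Thus $\g_\varepsilon\to\g_*$ smoothly on $B$ as $\varepsilon\to0$. The real disk is orthogonal to both action fields, so $\Sigma$ is Euclidean and totally geodesic for each $\g_\varepsilon$, as in Proposition~\ref{prop:model}. The coefficient of $t$ in Lemma~\ref{lem:var} tends to $-6$ as $\varepsilon\to0$, hence is negative for small $\varepsilon$.
\end{proof}

For the second by-product we follow \cite{BK2} in using continuous dependence on initial data~\cite{BGI}: if $\g_\varepsilon\to\g$ smoothly on a closed manifold and the Ricci flow of $\g$ exists on $[0,t_0]$, then so does that of $\g_\varepsilon$ for small $\varepsilon$, and $\g_\varepsilon(t_0)\to\g(t_0)$ in $C^2$.

\begin{proposition}
On $\C P^2$, and on $S^n$ for every $n\geq4$, there is a metric with $\sec>0$ that develops a negatively curved plane under Ricci flow.
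\end{proposition}

\begin{proof}
Define $\hS^n$ as in Subsection~\ref{subsec:spheres}, with $W=\R$ and $Z=\C^2\times\R^{n-4}$, and let the circle act on the factor $\C^2$. Let $\g$ be the quotient metric on $\C P^2=\hS^5/S^1$, as before, or on $S^n=(S^1\times\hS^n)/S^1$. The latter contains a neighborhood of the origin in $(B,\g_*)\times\R^{n-4}$. So \eqref{eq:main} holds in both cases, and $\g(t_0)$ has a negatively curved plane for some $t_0>0$.

Replace $F$ by $F+\varepsilon|z|^2$ with $\varepsilon>0$. The Hessian is now positive-definite, so the spheres have $\sec>0$. A horizontal plane in $S^1\times\hS^n$ contains no nonzero vector tangent to $S^1$, as such a vector is not orthogonal to $V$. It therefore projects onto a $2$-plane tangent to $\hS^n$, and has positive curvature. By \eqref{eq:oneill}, the new quotient metrics $\g_\varepsilon$ have $\sec>0$ in both cases. Identifying the spheres by radial projection, $\g_\varepsilon\to\g$ smoothly. Hence $\g_\varepsilon(t_0)$ has a negatively curved plane for small $\varepsilon$.
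\end{proof}

\end{document}
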